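\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\prob}{\textsc{Max Rank $(s,t)$-Path}}

\title{A short deterministic route to paths of large rank\\ in planar frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a framework $(G,M)$, the vertices of the graph $G$ are the elements of the matroid $M$. Fomin, Golovach, Korhonen, and Stamoulis [ISAAC 2023] proved that an $(s,t)$-path of rank at least $k$ can be found deterministically in time $2^{2^{\Oh(k\log k)}}\cdot(|G|+\|M\|)^{\Oh(1)}$ when $G$ is planar and $M$ is represented over a finite field or the rationals.

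We give a short proof of their theorem. All rerouting is reduced to one exchange, which merges two disjoint cycles, and an irrelevant vertex is located by $k$ greedy computations of an independent set. The only substantial results we import are the grid theorem for planar graphs and the computation of representative sets. The simpler argument also lowers the dependence on $k$ to $2^{\Oh(k^2\log k)}$, which answers a question of the same authors.
\end{abstract}

\section{Introduction}\label{sec:intro}

When the vertices of a graph $G$ are also the elements of a matroid $M$, the pair $(G,M)$ is called a \emph{framework}, a name that goes back to Lov\'asz~\cite{Lovasz}. Every path of $G$ then has a rank, namely that of its vertex set. The following problem was posed in~\cite{FGKSS}.

\begin{center}
\fbox{\parbox{0.9\textwidth}{\prob\\[2pt]
\emph{Input:} A framework $(G,M)$, two vertices $s,t$, and an integer $k$.\\
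\emph{Task:} Find an $(s,t)$-path whose rank is $k$ or more, or report that none exists.}}
\end{center}

Uniform matroids turn this into the search for a long path, and partition matroids into the search for a path with many colors. If all vertices outside a set $T$ are loops and $T$ is independent, we get the path version of \textsc{$T$-Cycle}, where a cycle must visit every vertex of $T$~\cite{BHT,Kaw}.

\paragraph{FPT algorithms for \prob.}
On arbitrary graphs, randomized algebraic FPT algorithms were given by Fomin et al.~\cite{FGKSS} and by Eiben, Koana, and Wahlstr\"om~\cite{EKW}. The first deterministic one is due to Fomin, Golovach, Korhonen, and Stamoulis~\cite{FGKS}. It handles planar graphs and matroids represented over a finite field or $\mathbb{Q}$, and runs in time $2^{2^{\Oh(k\log k)}}\cdot(|G|+\|M\|)^{\Oh(1)}$. We know of no other proof of that result.

\paragraph{Our results.}
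We reprove the theorem of~\cite{FGKS}, with a smaller running time.

\begin{theorem}\label{thm:main}
\prob{} can be solved deterministically in time
$2^{\Oh(k^2\log k)}\cdot(|G|+\|M\|)^{\Oh(1)}$
if $G$ is planar and $M$ is given by a matrix over a finite field or over $\mathbb{Q}$. The algorithm outputs the path whenever one exists.
\end{theorem}

The conclusion of~\cite{FGKS} asks whether the double exponential can be avoided, and whether a wall of height polynomial in $k$ already yields an irrelevant vertex. Our proof answers both questions positively.

\paragraph{Our techniques.}
We keep the plan of~\cite{FGKS}. Irrelevant vertices, in the sense of Robertson and Seymour~\cite{RS13}, are deleted until the treewidth is small, and dynamic programming with representative sets finishes the job. The idea of trading vertices of a solution for vertices found elsewhere in a large grid is also from~\cite{FGKS}. The simplification lies in how the steps are carried out.

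First, the rerouting in~\cite{FGKS} stays with a single path. It links parts of the path to branch vertices of a wall by a Menger-type argument and then reconnects them one layer at a time. We let the solution fall apart into several cycles and merge these afterwards. No linkage has to be routed, and we never need to know the pattern in which the solution crosses the grid.

Second, the irrelevant vertex of~\cite{FGKS} comes from a recursive search for a packing of subwalls of equal rank, with a separate construction when the ranks are large. This recursion causes the double exponential. We use a greedy marking, which needs neither equal ranks nor a case distinction.

Third, our dynamic programming has a single recurrence, justified by one replacement argument.

Several ingredients have precedents. The merging exchange is the patching step known from the traveling salesman problem~\cite{Karp}, and applying the pigeonhole principle to the stretches between prescribed vertices goes back to Dirac~\cite{Dirac}. The statement of Lemma~\ref{lem:avoid} is essentially known from the work of Kawarabayashi~\cite{Kaw} on \textsc{$T$-Cycle}, and Gahlawat, Rathod, and Zehavi~\cite{GRZ} showed by a longer argument that logarithmically many concentric cycles suffice for that problem. We give our own proof and use neither result. Peeling off several bases in succession is familiar from sparse connectivity certificates~\cite{NI}. For walls labeled by colors, a related exponential loss was recently removed by Gorsky, Seweryn, and Wiederrecht~\cite{GSW}; we do not need homogeneous walls.

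\subsection{Overview of the proof of Theorem~\ref{thm:main}}

Close the path into a cycle through a new vertex, and let $X$ be an independent set of size $k$ on it. Two disjoint cycles that are joined by many disjoint paths can be merged without losing prescribed vertices (Lemma~\ref{lem:merge}). In a large grid minor, this has two consequences.
\begin{itemize}
\item A solution can \emph{avoid} the middle of a square that is free of $X$ (Lemma~\ref{lem:avoid}). We cut the solution at one of the concentric cycles of the square, pair up consecutive loose ends, and merge the resulting cycles.
\item A solution that has a vertex of $X$ in the middle of one square can \emph{collect} any vertex $y$ in the middle of another square that is free of $X$ (Lemma~\ref{lem:collect}). We clear the middle of the second square and merge the solution with a cycle through $y$.
\end{itemize}
Now take more than $k^2$ disjoint squares. In each of $k$ rounds, choose a largest independent set of size at most $k$ from the middles of the unmarked squares, and mark the squares it uses. Some square remains unmarked. If $X$ has a vertex in its middle, then the squares of some round are free of $X$, and we collect a substitute there. Once $X$ has left the middle of the unmarked square, the solution can avoid its center.

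\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and states the two imported results. Section~\ref{sec:reroute} finds an irrelevant vertex. Section~\ref{sec:dp} treats small treewidth and proves Theorem~\ref{thm:main}, and Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

We write $[p,q]$ for the set of integers from $p$ to $q$, and abbreviate $X\cup\{y\}$ and $X\setminus\{x\}$ to $X+y$ and $X-x$. Graphs are finite, simple, and undirected, $|G|=|V(G)|$, and \emph{disjoint} subgraphs share no vertex. The cases $k\le0$ and $s=t$ are trivial, so we assume $k\ge1$ and $s\ne t$ throughout.

Let $G^+$ be $G$ together with a new vertex $z$ adjacent to $s$ and $t$. For $X\subseteq V(G)$, an \emph{$X$-tour} is a cycle of $G^+$ containing $X+z$. Deleting $z$ turns the $X$-tours into the $(s,t)$-paths of $G$ through $X$.

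We call $G$ \emph{trimmed} if each of its vertices lies on an $(s,t)$-path. A trimmed graph is connected. If $G$ has an $(s,t)$-path, we can trim it in polynomial time, without losing any such path, by keeping only the vertices in the block of $G^+$ that contains $z$.

\subsection{Grids and treewidth}

For tree decompositions we follow~\cite{book}. The \emph{$(g\times g)$-grid} has vertex set $[1,g]^2$, with points at Euclidean distance one adjacent. A \emph{model} of it in $G$ assigns disjoint \emph{branch sets} $B_p\subseteq V(G)$ to the points $p$, so that each $G[B_p]$ is connected and $G$ has an edge between $B_p$ and $B_q$ whenever $p$ and $q$ are adjacent. If $G$ is connected, we can grow the branch sets until they partition $V(G)$, and we always do so.

\begin{proposition}[{\cite{RST,GT}; see \cite[Theorem~7.23]{book}}]\label{prop:grid}
Given a planar graph $G$ and an integer $g\geq1$, one can deterministically compute in polynomial time either a tree decomposition of $G$ of width at most $5g$ or a model of the $(g\times g)$-grid in $G$.
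\end{proposition}

\subsection{Frameworks}

We denote the rank function of $M$ by $r$. A set $X$ \emph{spans} $y$ if $r(X+y)=r(X)$. The bit-length of the matrix representing $M$ is $\|M\|$, and independence can be tested in time polynomial in $\|M\|$. When we delete a vertex of $G$, we also delete its column. Note that $G$ has an $(s,t)$-path of rank at least $k$ exactly when some independent set $X$ of size $k$ has an $X$-tour.

A set $X$ \emph{fits} a set $Y$ if they are disjoint and $X\cup Y$ is independent. A subfamily $\widehat{\mathcal S}$ of a set family $\mathcal S$ is \emph{$q$-representative}~\cite{FLPS} if every set of size at most $q$ that is fitted by a member of $\mathcal S$ is fitted by a member of $\widehat{\mathcal S}$.

\begin{proposition}[{\cite[Theorem~1.3]{LMPS}}]\label{prop:rep}
Let $M$ be given by a matrix over a finite field or $\mathbb{Q}$, and let $\mathcal S$ be a family of independent sets of size $p$. A $q$-representative subfamily of $\mathcal S$ with at most $\binom{p+q}{p}$ members can be computed deterministically in time $2^{\Oh(p+q)}\cdot(|\mathcal S|+\|M\|)^{\Oh(1)}$.
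\end{proposition}

The bound in~\cite{LMPS} counts field operations. These are spent on determinants and Gaussian elimination, so they have polynomial bit cost over $\mathbb{Q}$ as well.

\section{Rerouting paths and cycles}\label{sec:reroute}

In this section $G$ is planar and trimmed, and we set
\[ m=10(k+1),\qquad g=80km. \]
We show that a model of the $(g\times g)$-grid yields an irrelevant vertex. The matroid plays no role until Section~\ref{subsec:irrelevant}.

\subsection{Merging cycles}

\begin{lemma}\label{lem:merge}
Let $H$ be a union of disjoint cycles of $G^+$, and let $T\subseteq V(H)$ contain $z$ and meet each of these cycles. Suppose that $G^+$ has $4|T|$ disjoint connected subgraphs, each meeting at least two cycles of $H$. Then, within the union of $H$ and these subgraphs, two cycles of $H$ can be replaced by one cycle that contains all their vertices from $T$ and is disjoint from the other cycles of $H$.
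\end{lemma}

\begin{proof}
Orient the cycles of $H$ and remove the edge entering each vertex of $T$. This splits $V(H)$ into $|T|$ paths, called \emph{pieces}, and every vertex of $T$ is an end of its piece. In each of the given subgraphs, take a shortest path joining two different cycles of $H$, and call it a \emph{rung}. The rungs are disjoint and have only their ends in $H$.

Contract every piece to a vertex and every rung to an edge. We obtain a loopless multigraph with $|T|$ vertices and $4|T|$ edges, which is planar once the piece containing $z$ is deleted. Without parallel edges, it would have at most $3(|T|-1)+(|T|-1)$ edges. So two rungs join the same two pieces, and these pieces lie in different cycles.

In each of the two pieces, delete the edges and inner vertices of the subpath between the two rungs. No vertex of $T$ is lost. The two cycles become two paths, and the two rungs join these paths into one cycle.
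\end{proof}

\subsection{Avoiding and collecting vertices}

Fix a model of the $(g\times g)$-grid in $G$. The grid contains three disjoint translates of $[-8km,15km]^2$ that miss its boundary. For one of them, no branch set contains $s$ or $t$. Shift the coordinates so that this translate is $\Omega=[-8km,15km]^2$. The $(k+1)^2$ points of $7m\cdot[0,k]^2$ are the \emph{centers}. Every point within $\ell_\infty$-distance $8km$ of a center belongs to $\Omega$.

For a center $c$ and a vertex $v\in B_p$, put $d_c(v)=\|p-c\|_\infty$, and let $d_c(z)=\infty$. Define
\[ D^c_j=\{v : d_c(v)\le j\}. \]
For $j\in[1,8km]$, the points at distance exactly $j$ from $c$ form a cycle of the grid. Passing through their branch sets in order gives a cycle $C^c_j$ of $G$, which meets each of these branch sets in a path and meets no other branch set. For a fixed center $c$, the cycles $C_j^c$ are disjoint.

\begin{lemma}\label{lem:sep}
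Let $j\in[1,8km]$. If $d_c(u)<j<d_c(v)$, then every $(u,v)$-path of $G^+$ meets $C^c_j$.
\end{lemma}

\begin{proof}
Let $C=C^c_j$, $I=D^c_{j-1}$, and $O=V(G)\setminus D^c_j$. The sets $I$ and $O$ are connected in $G$, because the corresponding sets of points are connected in the grid. So in a plane drawing of $G$, each of them lies on one side of $C$. Both neighbors of $z$ are in $O$, and hence it suffices to show that the two sides differ.

Let $A_1,\dots,A_4$ be the branch sets of $c+(j,0)$, $c+(0,j)$, $c-(j,0)$, and $c-(0,j)$. The cycle $C$ visits them in this order, and each of them has neighbors in both $I$ and $O$. Walk from $I$ into $A_1$, and from $I$ into $A_3$, each time stopping at the first vertex of $C$. This gives a path in $G[A_1\cup I\cup A_3]$ that passes through $I$ and meets $C$ only in its ends, one in $A_1$ and one in $A_3$. In the same way we get a path through $O$ in $G[A_2\cup O\cup A_4]$. The two paths are disjoint and their ends alternate on $C$, so they lie on opposite sides of $C$.
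\end{proof}

\begin{lemma}\label{lem:avoid}
Let $c$ be a center, let $a\in[0,2m]$, and let $X\subseteq V(G)\setminus D^c_{a+m}$ have size $k$. If there is an $X$-tour, then there is one that avoids $D^c_a$.
\end{lemma}

\begin{proof}
We drop the superscript $c$. Let $Z$ be an $X$-tour and $T=X+z$. The vertices of $T$ divide $Z$ into $k+1$ paths, called \emph{segments}. If $i<j\le a+m$ and a segment contains a vertex of $C_i$, then by Lemma~\ref{lem:sep} it meets $C_j$ both before and after that vertex. Thus each segment meets at most one of $C_{a+1},\dots,C_{a+k+2}$ in exactly one vertex. Choose $i\in[a+1,a+k+2]$ so that no segment meets $C_i$ in exactly one vertex. If $Z$ misses $C_i$, then it avoids $D_{i-1}\supseteq D_a$ by Lemma~\ref{lem:sep}, and we are done.

Otherwise, from each segment meeting $C_i$, delete the edges and inner vertices of the subpath between its first and last vertex on $C_i$. What remains of $Z$ is a family of disjoint paths covering $T$. Each of them contains a vertex of $T$ and meets $C_i$ exactly in its two ends. By Lemma~\ref{lem:sep}, they avoid $D_{i-1}$. Number all their ends along $C_i$, and add the arcs of $C_i$ from the first end to the second, from the third to the fourth, and so on. The result $H$ is a union of at most $k+1$ disjoint cycles. Choose a vertex of $C_i$ on each of them, and let $S$ be the set of chosen vertices. Then
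\begin{equation}\label{eq:inv}
\text{$H$ contains $S\cup T$, avoids $D_{i-1}$, and each of its cycles meets both $S$ and $T$.}
\end{equation}

By~\eqref{eq:inv} and Lemma~\ref{lem:sep}, every cycle of $H$ meets all of $C_{i+1},\dots,C_{a+m}$. These cycles avoid $D_{i-1}$, and their number is at least $m-k-2\ge 8(k+1)\ge4|S\cup T|$. So while $H$ has two or more cycles, Lemma~\ref{lem:merge}, applied to the set $S\cup T$, reduces their number and preserves~\eqref{eq:inv}. We end with a single cycle, which is the required tour.
\end{proof}

We call $D^c_m$ the \emph{core} of the center $c$ and $D^c_{3m}$ its \emph{cell}. Distinct centers are at distance at least $7m$, so their cells are disjoint.

\begin{lemma}\label{lem:collect}
Let $X\subseteq V(G)$ have size $k$, meet the core of a center $c$, and miss the cell of a center $c'$. Let $y$ be in the core of $c'$. If there is an $X$-tour, then there is an $(X+y)$-tour.
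\end{lemma}

\begin{proof}
By Lemma~\ref{lem:avoid}, some $X$-tour $Z$ avoids $D^{c'}_{2m}$. Let $C=C^{c'}_{2m}$. As $G$ is trimmed, $y$ lies on an $(s,t)$-path. Follow this path from $y$ in both directions until it first meets $C$. By Lemma~\ref{lem:sep} this does happen, and the resulting subpath $Q$ stays in $D^{c'}_{2m}$. Together with the two arcs of $C$ between its ends, $Q$ forms two cycles through $y$. Both are disjoint from $Z$.

Let $\delta=\|c'-c\|_\infty\in[7m,7km]$, and consider the $2m+1$ cycles $C^c_j$ with $|j-\delta|\le m$. By Lemma~\ref{lem:sep}, $Z$ meets all of them, since it contains $z$ and a vertex of $D^c_m$. So does $C$. Indeed, if $e\in\{-1,0,1\}^2$ is the vector of signs of $c'-c$, then $C$ meets the branch sets of the two points $c'\pm2me$, and these points are at distance $\delta\pm2m$ from $c$.

Hence one of the two cycles through $y$, say $Z'$, meets at least $m\ge4(k+2)$ of the cycles considered. Now apply Lemma~\ref{lem:merge} with $H=Z\cup Z'$ and $T=X+y+z$.
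\end{proof}

\subsection{Equivalent instances of small treewidth}\label{subsec:irrelevant}

\begin{lemma}\label{lem:irrelevant}
Given a model of the $(g\times g)$-grid in the trimmed planar graph $G$, we can find in polynomial time a vertex $v\notin\{s,t\}$ with the following property. If $G$ has an $(s,t)$-path of rank at least $k$, then so does $G-v$.
\end{lemma}

\begin{proof}
Initially all centers are unmarked. In round $i=1,\dots,k$, let $U_i$ be the union of the cores of the unmarked centers. Greedily choose an independent set $Y_i\subseteq U_i$ of size $\min\{k,r(U_i)\}$, and mark the centers whose cores meet $Y_i$. At most $k^2$ centers get marked, so some center $c$ never does. We output any vertex $v\in B_c$. It differs from $s$ and $t$ because $c\in\Omega$.

Suppose that $G$ has an $(s,t)$-path of rank at least $k$. Among the independent sets $X$ of size $k$ that have an $X$-tour, choose one with the fewest vertices in the core of $c$. We claim that it has none.

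Assume that $x\in X$ lies in this core. Then $x$ is in no cell of a marked center, and the other $k-1$ vertices of $X$ meet at most $k-1$ cells. So there is a round $i$ such that $X$ misses the cells of all centers marked in that round. Since $x\in U_i$, the set $Y_i$ has rank $k$ or spans $x$. The set $X-x$ has rank $k-1$ and does not span $x$, so in either case it fails to span some $y\in Y_i$. Thus $X-x+y$ is independent and has size $k$. The vertex $y$ lies in the core of a center marked in round $i$, so Lemma~\ref{lem:collect} gives an $(X+y)$-tour. This is also an $(X-x+y)$-tour, contrary to the choice of $X$.

Hence $X$ misses $D^c_m$, and Lemma~\ref{lem:avoid} with $a=0$ gives an $X$-tour that avoids $D^c_0=B_c$.
\end{proof}

\section{Dynamic programming for instances of small treewidth}\label{sec:dp}

The next lemma does not need planarity.

\begin{lemma}\label{lem:dp}
Let $G$ be trimmed, and let $M$ be given by a matrix over a finite field or $\mathbb{Q}$. Given a tree decomposition of $G$ of width at most $w$, where $w\geq2$, we can solve \prob{} deterministically in time $2^{\Oh(k+w\log w)}\cdot(|G|+\|M\|)^{\Oh(1)}$.
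\end{lemma}

\subsection{Partial solutions}

We first pass to a rooted branch decomposition in the usual way~\cite{RS10}. Root the tree, hang each edge of $G$ as a new leaf below a bag containing its ends, and discard the subtrees without such leaves. Then make the tree binary by duplicating bags and suppressing nodes with one child. For a node $u$, let $E_u$ be the set of edges at the leaves of its subtree. Let $S_u$ consist of $s$, $t$, and all vertices incident with edges of both $E_u$ and $E(G)\setminus E_u$. The latter vertices share a bag, so $|S_u|\le w+3$.

We identify an edge set with the subgraph it forms. A \emph{partial solution} at $u$ is a pair $(F,X)$, where $F\subseteq E_u$ is a union of disjoint paths with all ends in $S_u$, and $X\subseteq V(F)$ is an independent set of size at most $k$. The edges of an $(s,t)$-path that lie in $E_u$ always form such a set $F$. The \emph{type} of $(F,X)$ records $|X|$, the set $V(F)\cap S_u$, and the pair of ends of each path of $F$. There are at most $(k+1)\cdot2^{\Oh(w\log w)}$ types.

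A pair $(F',X')$ with $F'\subseteq E(G)\setminus E_u$ and $X'\subseteq V(F')$ \emph{completes} $(F,X)$ if $F\cup F'$ is an $(s,t)$-path, $X$ fits $X'$, and $|X|+|X'|=k$.

We \emph{prune} a list of partial solutions at $u$ one type at a time. For a type with $|X|=p$, apply Proposition~\ref{prop:rep} with $q=k-p$ to the sets $X$ that occur with this type. For each selected set, keep one listed partial solution that has this set and this type. At most $2^{\Oh(k+w\log w)}$ partial solutions survive in total.

\begin{lemma}\label{lem:prune}
A pair that completes a member of a list also completes a member of the pruned list.
\end{lemma}

\begin{proof}
Let $(F',X')$ complete the member $(F,X)$. The pruned list has a member $(\widehat F,\widehat X)$ of the same type such that $\widehat X$ fits $X'$. No inner vertex of a path of $\widehat F$ belongs to $F'$. Such a vertex would lie in $S_u$, so it would be an inner vertex of a path of $F$ as well, and would have degree at least three in $F\cup F'$. Therefore replacing each path of $F$ by the path of $\widehat F$ with the same ends turns $F\cup F'$ into another $(s,t)$-path.
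\end{proof}

\subsection{A dynamic programming algorithm and its correctness}

\begin{proof}[Proof of Lemma~\ref{lem:dp}]
We compute a table $\mathcal T_u$ for each node $u$, from the leaves up. At a leaf, $\mathcal T_u$ holds all partial solutions, of which there are at most five. At a node $u$ with children $u_1,u_2$, we list all partial solutions at $u$ of the form
\[ (F_1\cup F_2,\;X_1\cup X_2)\qquad\text{with }(F_1,X_1)\in\mathcal T_{u_1}\text{ and }(F_2,X_2)\in\mathcal T_{u_2}, \]
and prune the list to get $\mathcal T_u$. This takes the stated time.

We show by induction that a pair $(F',X')$ completing some partial solution $(F,X)$ at $u$ also completes a member of $\mathcal T_u$. At a leaf this is clear. Otherwise, let $F_i=F\cap E_{u_i}$, and partition $X$ into sets $X_1\subseteq V(F_1)$ and $X_2\subseteq V(F_2)$. The pair $(F_2\cup F',X_2\cup X')$ completes $(F_1,X_1)$ at $u_1$, so it completes some $(\widehat F_1,\widehat X_1)\in\mathcal T_{u_1}$. Then $(\widehat F_1\cup F',\widehat X_1\cup X')$ completes $(F_2,X_2)$ at $u_2$, so it completes some $(\widehat F_2,\widehat X_2)\in\mathcal T_{u_2}$. Consequently, $(\widehat F_1\cup\widehat F_2,\widehat X_1\cup\widehat X_2)$ is a listed partial solution at $u$ and is completed by $(F',X')$. Lemma~\ref{lem:prune} finishes the induction.

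At the root, $(\emptyset,\emptyset)$ completes a partial solution $(F,X)$ exactly when $F$ is an $(s,t)$-path and $|X|=k$. So the table of the root contains such a pair if and only if a solution exists, and in that case we output $F$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $g=800k(k+1)$, as in Section~\ref{sec:reroute}. If $G$ has no $(s,t)$-path, we report that there is no solution. Otherwise we trim $G$ and apply Proposition~\ref{prop:grid}. If it returns a model of the grid, we delete the vertex given by Lemma~\ref{lem:irrelevant} and start again. There are at most $|G|$ iterations. Each takes polynomial time and preserves the existence of a solution.

When Proposition~\ref{prop:grid} returns a tree decomposition, its width is at most $5g=\Oh(k^2)$, and Lemma~\ref{lem:dp} solves the current instance in time $2^{\Oh(k^2\log k)}\cdot(|G|+\|M\|)^{\Oh(1)}$. A path found there is a path of the same rank in the original framework.
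\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that a grid of side $\Oh(k^2)$ in a trimmed planar framework yields an irrelevant vertex, using one exchange of cycles and a greedy marking. It is natural to ask whether the dependence on $k$ in Theorem~\ref{thm:main} can be reduced to $2^{\Oh(k)}$.

We also leave open the question from~\cite{FGKS} of a deterministic FPT algorithm for arbitrary graphs. Lemma~\ref{lem:merge} holds in every graph if $4|T|$ is replaced by $|T|^2$, since there are fewer than $|T|^2$ pairs of pieces. The step of our rerouting that really depends on planarity is Lemma~\ref{lem:sep}.

\end{document}
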